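\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Ithm}{Theorem}
\renewcommand{\theIthm}{\Alph{Ithm}}
\newtheorem{Icor}{Corollary}
\theoremstyle{definition}
\newtheorem*{hypH}{Hypothesis (H)}
\newtheorem*{hypW}{Hypothesis (W)}
\theoremstyle{remark}
\newtheorem{Irem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\Q_p}\newcommand{\Zp}{\Z_p}
\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}\newcommand{\cW}{\mathcal W}
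\newcommand{\bT}{\mathbf T}\newcommand{\bH}{\mathbf H}\newcommand{\bW}{\mathbf W}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\fm}{\mathfrak m}\newcommand{\ft}{\mathfrak t}
\newcommand{\uf}{\varpi}\newcommand{\Lam}{\Lambda}\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\diag}{diag}
\newcommand{\Frob}{\mathrm{Frob}}

\title[The anticyclotomic main conjecture in arbitrary weight and slope]{The anticyclotomic main conjecture for modular forms of arbitrary weight and slope}
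\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the theorem of Chida and Hsieh on the definite anticyclotomic main conjecture to newforms of any even weight which need not be ordinary at $p$, with $p$ split or inert. At every layer of the tower, the square of an ideal of theta elements lies in the Fitting ideal of the dual Bloch--Kato Selmer group. Under further conditions on the residual representation the two ideals are equal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Chida and Hsieh \cite{CH15} proved one divisibility in the anticyclotomic main conjecture for newforms which are ordinary at $p$ and have weight $k<p-1$. The aim of this article is to remove both restrictions and to replace the divisibility by an equality. The Selmer group of a non-ordinary form over the whole tower need not be cotorsion, so we work with Fitting ideals at finite level. We begin with the setting.

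Let $f\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq2$, and let $K$ be an imaginary quadratic field of discriminant $-D_K$ prime to $N$. Write $N=N^+N^-$, where the primes dividing $N^+$ (resp.\ $N^-$) are split (resp.\ inert) in $K$. We always assume that
\begin{equation*}\tag{ST}\text{$N^-$ is square-free and has an odd number of prime factors.}\end{equation*}
Let $p\nmid ND_K$ be a prime. Let $E/\Qp$ be a sufficiently large finite extension, with ring of integers $\cO$, uniformizer $\uf$ and residue field $\F$. Let $V_f$ be the self-dual twist of the Galois representation of $f$, let $T_f\subset V_f$ be a stable lattice, and put $A_f=V_f/T_f$. We call $\rb=T_f/\uf$ the residual representation of $f$, and write $\rb_p$ for its restriction to $G_{\Qp}$. The following is assumed throughout.

\begin{hypH}\
\begin{enumerate}
\item $p\geq5$, $\rb$ is absolutely irreducible, and its image contains $-1$ and an element with eigenvalues $1$ and $d\neq\pm1$.
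\item The conductor of $\rb$ is divisible by $N^+$ and by each prime $q\mid N^-$ with $q^2\equiv1\pmod p$.
\item No character of order at most two is a subquotient of $\rb_p$.
\end{enumerate}
\end{hypH}

Let $K_\infty/K$ be the anticyclotomic $\Zp$-extension, $\Gamma=\Gal(K_\infty/K)$ and $\Lam=\cO[[\Gamma]]$. Let $K_m$ be the intersection of $K_\infty$ with the ring class field of conductor $p^m$, and $\Gamma_m=\Gal(K_m/K)$. A character $\chi$ of $\Gamma$ is \emph{critical} if $\chi(x)=(x/\bar x)^j$ for $x\in K_p^\times$ near $1$, where $j$ is an integer with $|j|<k/2$. For a finite set $\Xi$ of $\cO$-valued critical characters, let $R_\Xi=\Lam/I_\Xi$ be the image of $\Lam$ in $\prod_{\chi\in\Xi}\cO$. Let
\[\Sel_\Xi(A_f)\subset H^1(K,T_f\ot R_\Xi^\vee)\]
be the Bloch--Kato Selmer group, where $G_K$ acts on $R_\Xi^\vee$ by the inverse of the tautological character. This is $\Sel(K,A_f\ot\chi^{-1})$ if $\Xi=\{\chi\}$, and $\Sel(K_m,A_f)$ if $\Xi$ consists of the characters of $\Gamma_m$.

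We turn to the analytic side. Let $B\supset K$ be the definite quaternion algebra of discriminant $N^-$, and let $\mathcal R\supset\cO_K$ be an Eichler order of level $N^+$. The group $G=B_p^\times/\Qp^\times\simeq\PGL_2(\Qp)$ acts on the compact space
\[X=B^\times\backslash\wh B^\times/\wh\Q^\times\textstyle\prod_{q\neq p}\mathcal R_q^\times .\]
The $p$-adic Jacquet--Langlands transfer of $f$ is a continuous function on $X$ with values in $\Sym^{k-2}\ot\det^{1-k/2}$. The $G$-translates of its coordinates span an irreducible locally algebraic representation. Let $\pi_f$ be the lattice of $\cO$-valued functions in this representation. The group $\cG=K^\times\backslash\wh K^\times/\wh\Q^\times\prod_{q\neq p}\cO_{K,q}^\times$ maps to $X$, and maps onto $\Gamma$ with finite kernel. Put
\[\cT=K_p^\times/\Qp^\times\subset G,\qquad \cP_f=\cO[\Gamma]\ot_{\cO[\cT]}\pi_f,\qquad \cC=C(\Gamma,\cO),\]
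where $\Gamma$ acts on the continuous functions $\cC$ by $(\gamma h)(x)=h(x\gamma)$. Evaluation at Gross points defines a $\Gamma$-equivariant map
\[\Theta:\cP_f\to\cC,\qquad\Theta(1\ot\phi)(\gamma)=\sum_{a\in\cG,\ a\mapsto\gamma}\phi(a).\]
The $R_\Xi$-module $\cC[I_\Xi]$ is free of rank one. We define the \emph{theta ideal} $\ft_\Xi(f)\subset R_\Xi$ by
\[\Theta(\cP_f[I_\Xi])=\ft_\Xi(f)\cdot\cC[I_\Xi].\]
By Waldspurger's formula, its elements interpolate square roots of the values $L(f/K,\chi,k/2)$ for $\chi\in\Xi$, up to periods and local factors.

\begin{Ithm}\label{T:A}
Assume \textup{(H)}. For every finite set $\Xi$ of critical characters,
\[\Fitt_{R_\Xi}\Sel_\Xi(A_f)^\vee\supset\ft_\Xi(f)^2 .\]
\end{Ithm}

\begin{Irem}
There is no condition on $k$ or on the valuation of $a_p(f)$. In the setting of \cite{CH15}, (H1) follows from Lemmas 6.1 and 6.2 there, (H3) follows from (PO) and $k<p-1$, and (H2) is the ramification condition imposed there if $N^+$ is square-free. The theta element $\theta_\infty$ of \cite{CH18} is built from vectors of $\pi_f$. So the divisibility of \cite{CH15} results from Theorem \ref{T:A} on passing to the limit over the fields $K_m$.
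\end{Irem}

For the equality we need $\rb$ to come from some form of small weight, which may be different from $f$.

\begin{hypW}\
\begin{enumerate}
\item $\rb$ is the residual representation of a newform $f_0\in S_{k_0}(\Gamma_0(N))$ with $k_0<p-1$ and $\#(\F_p^\times)^{k_0-1}>5$. If $k\neq k_0$, then $\rb_p$ is indecomposable.
\item No prime $q\equiv-1\pmod p$ satisfies $q^2\mid N$.
\item Either (a) $k_0=2$, $f_0$ is ordinary and $\rb$ is ramified at some $q\,\|\,N$; or (b) $a_q(f)=-q^{k/2-1}$ for some prime $q\,\|\,N^+$ with $q\not\equiv-1\pmod p$.
\end{enumerate}
\end{hypW}

\begin{Ithm}\label{T:B}
Assume \textup{(H)} and \textup{(W)}. For every finite set $\Xi$ of critical characters,
\[\Fitt_{R_\Xi}\Sel_\Xi(A_f)^\vee=\ft_\Xi(f)^2 .\]
\end{Ithm}

Two special cases are quite explicit.

\begin{Icor}\label{C:1}
Assume \textup{(H)} and \textup{(W)}, and let $p$ be inert. Let $\chi$ be critical, and let $\phi_\chi\in\pi_f$ be a vector of sup norm one on which $\cT$ acts by $\chi$. Then, both sides being allowed to be infinite,
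\[\length_\cO\Sel(K,A_f\ot\chi^{-1})=2\,\ord_\uf\Big(\sum_{a\in\Pic\cO_K}\chi^{-1}(a)\phi_\chi(a)\Big).\]
\end{Icor}

\begin{Icor}\label{C:2}
Assume \textup{(H)} and \textup{(W)}, and let $k=2$. Let $\theta_m\in\cO[\Gamma_m]$ be the Bertolini--Darmon theta element of conductor $p^m$ of the unstabilized form $f$, and let $\mathrm N:\cO[\Gamma_{m-1}]\to\cO[\Gamma_m]$ be the norm map. Then for $m\geq1$,
\[\Fitt_{\cO[\Gamma_m]}\Sel(K_m,A_f)^\vee=(\theta_m,\mathrm N\theta_{m-1})^2 .\]
\end{Icor}

We also obtain a signed main conjecture over $\Lam$. Put $\cD_f=\Hom_\Gamma(\cP_f,\cC)$, so that $\Theta\in\cD_f$, and put $\bH_p=\varprojlim_mH^1(K_{m,p},T_f)$. For critical $\chi$ the $\chi$-eigenspace of $\cP_f\ot\bar\Q_p$ is a line with a generator $v_\chi$, and we write $a(\chi)=a(v_\chi)(1)$ for $a\in\cD_f$.

\begin{Ithm}\label{T:C}
Assume \textup{(H)} and \textup{(W)}, and let $f$ be non-ordinary. There are a $\Lam$-basis $a^\sharp,a^\flat$ of $\cD_f$ and an isomorphism $\bH_p\simeq\Lam^2\ot\Lam^2$ with the following properties.
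\begin{enumerate}
\item For critical $\chi$, the subspace $H^1_f(K_p,V_f\ot\chi^{-1})$ is $(a^\sharp(\chi),a^\flat(\chi))\ot\bar\Q_p^2$.
\item Write $\Theta=\theta^\sharp a^\sharp+\theta^\flat a^\flat$, and let $(x,y)\in\Lam^2$ be unimodular. Let $\Sel_{(x,y)}\subset H^1(K_\infty,A_f)$ consist of the classes which are locally trivial outside $p$ and orthogonal to $(x,y)\ot\Lam^2$ at $p$. Then $\Fitt_\Lam\Sel_{(x,y)}^\vee=(x\theta^\sharp+y\theta^\flat)^2$.
\end{enumerate}
\end{Ithm}

\begin{Irem}\
\begin{enumerate}
\item For ordinary forms of weight two the divisibility is due to Bertolini and Darmon \cite{BD}; see also \cite{PW,Sw}. For ordinary forms of higher weight, Longo, Pati and Vigni \cite{LPV} have completed the result of \cite{CH15} to an equality under hypotheses of their own. Potentially ordinary primes are studied in \cite{LN}. The main novelty here is the non-ordinary case.
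\item For non-ordinary forms of weight two, signed divisibilities are proved in \cite{DI,BBL}. Bertolini, Longo and Venerucci \cite{BLV} prove the signed equalities for elliptic curves, except for one sign at inert primes. In higher weight, \cite{BL} proves a divisibility for split $p$, and \cite{Chi} proves finiteness of Selmer groups for $k<p-1$. We know of no earlier equality for non-ordinary forms of weight $k>2$ at inert primes.
\item Corollary \ref{C:2} is the anticyclotomic analogue of Kurihara's conjecture \cite{Kur}. Kim \cite{Kim25} proved it for elliptic curves at split ordinary primes. For supersingular elliptic curves, the inclusion is the subject of \cite{Kim24,Shii}.
\end{enumerate}
\end{Irem}

The proof starts from the Euler system of \cite{BD}, which we construct $G$-equivariantly for all vectors of $\pi_f$ at once. Modulo $\uf^n$ these vectors are forms of weight two; this extends the congruence used in \cite{CH15}. A theorem of Liu \cite{Liu} gives the Bloch--Kato condition at $p$ in the limit $n\to\infty$. We then follow the method of Howard \cite{How}, passing to the limit as Sweeting does \cite{Sw}. The outcome is a pair $\ba\in\cD_f^2$ and a formula $\Theta=\Pf(\ba)$, where $\Pf$ is the Pfaffian of a presentation of the Selmer group. This gives Theorem \ref{T:A}.

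Theorem \ref{T:B} asks that $\ba$ be injective modulo $\uf$. For non-ordinary $f$ this is a condition on a plane, and the level raising argument of Zhang \cite{Zh} reaches only one line in it. The new point is a rigidity property: in small slope, $\ba$ is determined up to a scalar by the local Bloch--Kato subspaces. We may therefore compare $\ba$ with any other pair having the same local behaviour. For split $p$ such a pair comes from the $p$-adic local Langlands correspondence. For inert $p$ it comes from the Euler system of an auxiliary twist which is trivial at $p$, chosen by means of the theorem of Cornut and Vatsal.

We expect the equality to hold under (H) alone, but we do not prove this. Condition (W3) is imposed in order to quote the rank zero Bloch--Kato formula in weight $k_0$. In case (a) this formula is published \cite{SU,Sk}. In case (b) we take it from the preprint \cite{FW}; see also \cite{CLW,Xu}. Theorem \ref{T:A} does not use it.

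Sections \ref{S:Sel} and \ref{S:forms} collect what we need about Selmer groups and about $\cP_f$. The Euler system is constructed in \S\ref{S:ES}. Theorem \ref{T:A} is proved in \S\ref{S:arg}, and the other results in \S\ref{S:prim}.

\subsubsection*{Notation}
We write $K_q=K\ot\Q_q$, and $M^\vee$ for the Pontryagin dual. Let $\cT_m$ be the image of $1+p^m\cO_{K_p}$ in $\cT$. For $m\geq1$ it embeds in $\Gamma$ with quotient $\Gamma_m$. We put $\bar\pi_f=\pi_f/\uf$ and $\bar\cP_f=\cP_f/\uf$, and often drop the index $f$. All constructions commute with enlarging $E$, which we do freely. We fix a non-principal ultrafilter on the positive integers. If $M$ is compact, a sequence $x_n\in M/\uf^n$ has a limit in $M$ along this ultrafilter, and ``limit'' always has this meaning.

\section{Selmer groups}\label{S:Sel}
\subsection{Local conditions}
We allow an auxiliary twist $\nu$. It is either trivial or, if $p$ is inert, a finite order character of the anticyclotomic $\Z_{q_0}$-extension of $K$ for a prime $q_0\nmid2pND_K$. In both cases $\nu$ is trivial at $p$. Let $\bT=T_f\ot\Lam$, where $\sigma\in G_K$ acts on $\Lam$ by $\nu(\sigma)^{-1}\sigma^{-1}$. For a $\Lam$-module $M$ put $T_M=\bT\ot_\Lam M$. We write $T_\chi,V_\chi,A_\chi$ for the specializations at $\chi$, and $\bar T=T_\F$.

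The induction of $\bT$ to $G_\Q$ is the tensor product of a symplectic and an orthogonal representation. So local duality pairs $H^1(K_q,T_M)$ perfectly with $H^1(K_q,T_{M^\vee})$. It also gives a symmetric $R$-bilinear form $\langle\ ,\,\rangle$ on $H^1(K_q,T_R)$ for each quotient $R$ of $\Lam$.

If $q\mid N^-$ and $\rb$ is unramified at $q$, then $q^2\not\equiv1\pmod p$, and $T_M$ is an extension of $M$ by $M(1)$ over $K_q$. In this case let $H^1_\cF(K_q,T_M)$ be the image of $H^1(K_q,M(1))$. For every other $q\neq p$ let $H^1_\cF(K_q,T_M)$ be the unramified subgroup.

\begin{lm}\label{L:local}
The conditions $H^1_\cF$ for $M$ and $M^\vee$ are exact annihilators of each other. The functor $M\mapsto H^1(K_q,T_M)/H^1_\cF$ preserves injections. For $M=R_\Xi^\vee$ we have $H^1_\cF=0$.
\end{lm}
\begin{proof}
The first assertion is standard. In the first case the quotient embeds in $H^1(K_q,M)=M$, and $H^1_\cF$ is a quotient of $H^1(K_q,M(1))=M$. In the second case (H2) shows that the invariants and coinvariants of $\bT$ under an inertia group $I$ are free and commute with base change. The quotient is $(\bT_I(-1)\ot M)^{\Frob}$, and $H^1_\cF$ is a quotient of $\bT^I\ot M$. This proves the second assertion. It also shows that for $M=R_\Xi^\vee$ the group $H^1_\cF$ is divisible, while $H^1(K_q,T_M)$ is finite by purity.
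\end{proof}

Give $\Lam^2\ot\Lam^2$ the form $\langle x\ot s,x'\ot s'\rangle=(x\wedge x')(s\wedge s')$. Over a local ring $R$, its Lagrangian direct summands form two families, namely $l\ot R^2$ and $R^2\ot l$ for lines $l\subset R^2$. Note that $\bH_p=H^1(K_p,\bT)$ does not depend on $\nu$.

\begin{lm}\label{L:Hp}
The module $\bH_p$ is free of rank four, and $H^1(K_p,T_M)=\bH_p\ot M$. There is an isometry $\bH_p\simeq\Lam^2\ot\Lam^2$ such that, for every critical $\chi$, the module $L_\chi=H^1_f(K_p,T_\chi)$ equals $l_\chi\ot\cO^2$ for a line $l_\chi$.
\end{lm}
\begin{proof}
By (H3), $H^0$ and $H^2$ of $\bar T$ over $K_p$ vanish. This gives the first assertion and shows that the form is perfect. Each $L_\chi$ is a Lagrangian summand, so $\bH_p$ is split. It remains to see that all $L_\chi$ belong to one family.

Let $F$ be the saturated rank one submodule of $D^\dagger_{\rm rig}(V_f)$ given by a crystalline Frobenius eigenvalue of smallest slope. This refinement is non-critical. For critical $\chi$, purity gives $H^0(K_p,F\ot\chi^{-1})=H^2(K_p,F\ot\chi^{-1})=0$ and $H^1(K_p,F\ot\chi^{-1})=H^1_f(K_p,V_\chi)$ \cite[\S3]{Pot}. By the finiteness and base change theorems of \cite{KPX}, this vanishing holds outside a discrete subset of the disc of characters of $\Gamma$. On the complement, the spaces $H^1(K_p,F\ot\chi^{-1})$ form a Lagrangian subbundle of $\bH_p$. The complement is connected, so the family is constant.
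\end{proof}

We fix such an isometry. Let $R$ be $\Lam$ or $R_\Xi$, and let $l\subset R^2$ be a submodule. Let $\cX(l)$ be the Pontryagin dual of the group of classes in $H^1(K,T_{R^\vee})$ which satisfy $\cF$ outside $p$ and are orthogonal to $l\ot\Lam^2$ at $p$. By the two lemmas,
\begin{equation}\label{E:BK}
\Sel_\Xi(A_f)^\vee=\cX(l_\Xi),\qquad l_\Xi=\{x\in R_\Xi^2:\chi(x)\in l_\chi\text{ for all }\chi\in\Xi\},
\end{equation}
when $\nu=1$. The $\cO$-module $l_\Xi$ has rank $\#\Xi$.

\subsection{Admissible primes}
Fix a finite set $\mathfrak F\ni f$ of newforms of level $N$ with residual representation $\rb$. A prime $\ell\nmid pq_0N$ is \emph{$n$-admissible of sign $\epsilon=\pm1$} if it is inert in $K$, $\ell^2\not\equiv1\pmod p$, and $\Frob_\ell$ has eigenvalues $\epsilon$ and $\epsilon\ell$ on $T_g/\uf^n$ for all $g\in\mathfrak F$. Over $K_\ell$ we then have $\bT/\uf^n=\Lam/\uf^n\oplus\Lam/\uf^n(1)$. So $H^1(K_\ell,\bT/\uf^n)$ has a basis $u,w$ of isotropic vectors with $\langle u,w\rangle=1$. Here $u$ spans the unramified classes and $w$ comes from the second summand. We take both in $H^1(K_\ell,T_f/\uf^n)$.

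Let $\xi$ be $(\chi\nu)^{-1}$ and $H=H^1(K,T_f\ot\xi/\uf^n)$. If $\xi=1$, let $H^\epsilon$ be the $\epsilon$-eigenspace of complex conjugation. Then $\loc_\ell$ kills $H^{-\epsilon}$ when $\ell$ has sign $\epsilon$. If $\xi\neq1$, put $H^\epsilon=H$. This applies to $H^1(K,\bar T)$ with $\chi=1$ and $n=1$. Let $e(c)$ be the least $e$ with $\uf^ec=0$.

\begin{lm}\label{L:Ceb}
Given $\Xi$, there is a constant $C$ with the following property. Let $n\geq1$ and $\epsilon=\pm1$. Let $c_\chi\in H^1(K,T_\chi/\uf^n)^\epsilon$ for $\chi\in\Xi$, and let $c',c''\in H^1(K,\bar T)^\epsilon$ be non-zero. Then there are infinitely many $n$-admissible primes $\ell$ of sign $\epsilon$ such that $\loc_\ell c'\neq0$, $\loc_\ell c''\neq0$ and $e(\loc_\ell c_\chi)\geq e(c_\chi)-C$ for all $\chi\in\Xi$.
\end{lm}
\begin{proof}
Choose $\iota\notin G_K$ in an inertia group at a prime dividing $D_K$. It acts trivially on each $T_g$. Using $\iota$ and limits of odd powers of the elements in (H1), we find two elements. The first, $z\in G_K$, acts by $-1$ on every $T_g$ and is killed by all our characters. The second, $\sigma\notin G_K$, has on every $T_g$ the eigenvalue $\epsilon$ and another eigenvalue $\not\equiv\pm1$. Let $L$ be the field cut out over $K$ by the $T_g$ and our characters modulo $\uf^n$. A prime whose Frobenius approximates $h\sigma$, with $h\in G_L$, is $n$-admissible of sign $\epsilon$.

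Let $c$ be one of the given classes, and $\xi$ its character. As $z$ is central in $\Gal(L/K)$, restriction to $G_L$ is injective. By irreducibility, $c(G_L)$ spans the whole $\uf^{e(c)}$-torsion. Let $\pr$ be the projection to the $\epsilon$-eigenspace of $\sigma$. The localization of $c$ at a prime as above is
\[\pr c((h\sigma)^2)=\beta(h)+\pr c(\sigma^2),\qquad\beta(h)=\pr c(h)+\pr c(\sigma h\sigma^{-1}).\]
If $\xi=1$, then $\beta=2\pr c$. Otherwise choose a commutator $y=x\iota x^{-1}\iota^{-1}$ with $x\in G_K$ and $\xi(y)^2\neq1$. Then
\[\beta(yhy^{-1})-\xi(y)^{-1}\beta(h)=(\xi(y)-\xi(y)^{-1})\pr c(h).\]
So the homomorphism $\beta$ is non-zero for $c',c''$. For $c_\chi$ it takes a value of exponent at least $e(c_\chi)-C_0$, with $C_0$ independent of $n$.

For each class, the set of unsuitable $h$ is empty or a coset of an open subgroup of $G_L$. Its index is at least $p$ for $c'$ and $c''$, and tends to infinity with $C-C_0$ for $c_\chi$. For large $C$ these cosets do not cover $G_L$. The Chebotarev density theorem finishes the proof.
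\end{proof}

\subsection{Global duality}
Let $Q=(\ell_1,\dots,\ell_r)$ be a sequence of distinct $n$-admissible primes, with bases $u_i,w_i$ as above. Put
\[\bH=\bH_p\oplus\bigoplus_{i=1}^r(\Lam u_i\oplus\Lam w_i).\]
For a finite $\Lam/\uf^n$-module $M$, let $\Sel^Q(M)\subset H^1(K,T_M)$ consist of the classes satisfying $\cF$ outside $p$ and $Q$.

\begin{prop}\label{P:W}
Suppose that $\Sel^Q(\F)\to\bH\ot\F$ is injective. Then there is a Lagrangian direct summand $\bW_Q\subset\bH/\uf^n$ such that localization identifies $\Sel^Q(M)$ with $\bW_Q\ot M$ for all $M$. Moreover,
\begin{equation}\label{E:pres}
\cX(l)/\uf^n\simeq(\bH\ot R/\uf^n)\big/\big(\bW_Q+l\ot\Lam^2+\langle u_1,\dots,u_r\rangle\big).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{L:local} and the vanishing of $H^0(K,\bar T)$, the functor $\Sel^Q$ is left exact. So $\Sel^Q(M)$ injects into $\bH\ot M$ for all $M$. By Poitou--Tate duality its image is the annihilator of the image of $\Sel^Q(M^\vee)$. In particular $\dim\Sel^Q(\F)=r+2$. Left exactness gives $\length\Sel^Q(M)\leq(r+2)\length M$, and duality forces equality. Hence $\Sel^Q$ is exact. It is therefore the tensor product with a free module $\bW_Q$, which is a Lagrangian summand by the above. Finally, the Pontryagin duals of the two sides of \eqref{E:pres} are the same subgroup of $\bH\ot R^\vee[\uf^n]$.
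\end{proof}

\section{$p$-adic automorphic forms and theta elements}\label{S:forms}
\subsection{The module $\cP_f$}
We use the following consequence of strong approximation and of the irreducibility of $\rb$.
\begin{itemize}
\item[$(*)$] A non-zero smooth function $B^\times\backslash\wh B^\times\to\F$ with the Hecke eigenvalues of $\rb$ is not fixed by $\SL_2(\Q_q)$ for any $q\nmid N^-$.
\end{itemize}
Let $\alpha$ be a root of $x^2-a_p(f)x+p^{k-1}$ of smallest valuation, and call $h=\ord_p\alpha$ the slope of $f$. Write $t=x/\bar x$ for the coordinate on $\cT$. On $\cT$ or $\Gamma$, let $\mathrm{LP}$ be the space of compactly supported functions which are locally $E$-linear combinations of translates of the $t^j$ with $|j|<k/2$. Over $\bar\Q_p$, the critical characters form a basis of $\mathrm{LP}(\Gamma)$.

\begin{prop}\label{P:P}\
\begin{enumerate}
\item $\cP$ is $\uf$-torsion-free and $\uf$-adically separated.
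\item There is a $\Gamma$-isomorphism $\jmath:\mathrm{LP}(\Gamma)\to\cP\ot E$. For the norm defined by $\cP$ and $0\leq i\leq k-2$,
\[\|\jmath(\mathbf 1_{\cT_m}\,t^{1-k/2}(t-1)^i)\|=O(p^{m(h-i)}).\]
\end{enumerate}
In particular, $\cP[I_\Xi]$ is free of rank $\#\Xi$ over $\cO$.
\end{prop}
\begin{proof}
(1) Let $\mu$ be the torsion subgroup of $\cT$, whose order is prime to $p$. If $p$ is inert, $\cP$ is a finite sum of copies of $\pi^\mu$, and we are done. Let $p$ be split. Then $\ker(\cT\to\Gamma)=\mu\times t_0^\Z$ with $t_0$ hyperbolic, and $\cP$ is a finite sum of copies of $\pi^\mu/(t_0-1)$. A smooth vector fixed by $t_0$ is fixed by both unipotent subgroups normalized by $\cT$. So $t_0-1$ is injective on $\bar\pi$ by $(*)$, and $\cP$ is torsion-free.

Suppose that the class of $\phi\in\pi^\mu$ is infinitely divisible. By the injectivity just proved, $\phi=(t_0-1)\psi$ with $\psi$ in the completion of $\pi^\mu$. We must show that $\psi$ is locally algebraic, for then $\psi\in\pi$ by multiplicity one. Let $U$ be a principal congruence subgroup acting algebraically on the span of $U\phi$. Let $y^+,y^0,y^-$ generate the three factors of its Iwahori decomposition, where $t_0^{-i}y^+t_0^i\to1$ as $i\to\infty$.

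A distinguished polynomial in $y^0-1$ kills $\phi$, and hence kills $\psi$. Next, $\psi=t_0^m\psi-\sum_{0\leq i<m}t_0^i\phi$. The operator $(y^+-1)^{k-1}$ kills each $t_0^i\phi$, and $(y^+-1)t_0^m\psi\to0$. So it kills $\psi$, and by symmetry so does $(y^--1)^{k-1}$. The graded ring of $\F[[U]]$ is the polynomial ring on the symbols of $y^+-1$, $y^0-1$, $y^--1$. Hence $\cO[[U]]\psi$ is finite over $\cO$. A finite-dimensional continuous representation of $U$ is locally algebraic, which proves (1).

(2) Realize $\pi\ot E$ as a locally algebraic induction from a Borel subgroup meeting $\cT$ trivially. In a suitable coordinate $z$ on $\mathbf P^1(\Qp)$, vanishing at the base point, its elements are locally polynomials of degree $\leq k-2$, and $\diag(p,1)F(z)=\alpha F(z/p)$. Since $G$ acts by isometries, $\|\mathbf 1_{p^m\Zp}z^i\|=O(p^{m(h-i)})$.

Extension by zero from the open $\cT$-orbit embeds $\mathrm{LP}(\cT)$ in $\pi\ot E$, and this induces $\jmath$. For large $m$ the function in (2) corresponds to $\mathbf 1_{p^{m+c}\Zp}$ times a fixed polynomial divisible by $z^i$, with $c$ constant. This gives the estimate. If $p$ is inert, the embedding is bijective. If $p=\mathfrak p\bar{\mathfrak p}$, its cokernel is the finite-dimensional space of germs at the two fixed points. Let $x$ generate $\mathfrak p^a$ with $a>0$. Then $x\in\ker(\cT\to\Gamma)$, and its eigenvalues on the cokernel are $(\alpha p^{1-k/2})^{\pm a}(x/\bar x)^j$. These have complex absolute value $p^{\pm a/2}\neq1$. So $\jmath$ is bijective.
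\end{proof}

We put $v_\chi=\jmath(\chi)$. Evaluation at $1$ identifies $\cD$ with the compact module $\Hom_\cO(\cP,\cO)$. Thus $\cD/\uf$ is dual to $\bar\cP$, and $\cD\ot_\Lam\F$ is dual to $\bar\cP^\Gamma$.

\subsection{Rigidity}
Call $\ba=(a_1,a_2)\in\cD^2$ \emph{geometric} if $\ba(\chi)\in l_\chi\ot E$ for all but finitely many critical $\chi$.

\begin{prop}\label{P:rigid}
Suppose that $h<(k-1)/2$ and that $\cD$ is free of rank two. Let $\ba$ and $\bb$ be geometric. If $a_1,a_2$ are linearly independent over $\Lam$, then $\bb\in\Frac(\Lam)\,\ba$. If $a_1\neq0$ and $a_2=0$, then $b_2=0$.
\end{prop}
\begin{proof}
Let $\cH$ be the domain of rigid analytic functions on the disc of characters of $\Gamma$. We use the theorem of Amice--V\'elu and Vishik. By Proposition \ref{P:P}(2), $\chi\mapsto a(\chi)$ extends to an element of $\cH$ of growth $O(\log^h)$. This embeds $\cD$ in $\cH$ as a $\Lam$-module. The function $a_1b_2-a_2b_1$ has growth $O(\log^{2h})$ with $2h<k-1$, and it vanishes at almost all critical characters. Hence it is zero. The second assertion follows.

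For the first, write $\bb=\mathsf M\ba$ with $\mathsf M\in M_2(\Frac\Lam)$. If $\mathsf M$ is not scalar, then $a_1b_2=a_2b_1$ is a non-trivial equation of degree $\leq2$ for $a_2/a_1$ over $\Frac\Lam$. But $\Frac\cH$ contains no quadratic extension of $\Frac\Lam$. Indeed, an element of $\Lam$ which is a square in $\Frac\cH$ has zeros of even order, and its first non-zero Taylor coefficient is a square. By Weierstrass preparation it is a square in $\Frac\Lam$. So $a_2/a_1\in\Frac\Lam$, a contradiction.
\end{proof}

\subsection{Auxiliary twists}\label{SS:twist}
An \emph{auxiliary datum} is either the trivial pair $(1,1)$ or, for $p$ inert, a pair $(\nu,\varsigma)$ with $\nu$ as in \S\ref{S:Sel} and $\varsigma\in B_{q_0}^\times$. Let $c$ be $1$ in the first case and a large power of $q_0$ in the second. Let $H_\infty$ be the union of the ring class fields of conductor $cp^m$, and $\cG_c=\Gal(H_\infty/K)$. Define $\Theta_{\nu,\varsigma}\in\cD$ by
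\begin{equation}\label{E:theta}
\Theta_{\nu,\varsigma}(1\ot\phi)(\gamma)=\sum_{a\in\cG_c,\ a\mapsto\gamma}\nu^{-1}(a)\phi(a\varsigma).
\end{equation}
The proof of the next lemma is the argument of Cornut and Vatsal.

\begin{lm}\label{L:CV}
Let $p$ be inert and $0\neq\bar v\in\bar\cP^\Gamma$. Then $\Theta_{\nu,\varsigma}(\bar v)\neq0$ for some auxiliary datum.
\end{lm}
\begin{proof}
We have $\bar v=\sum_{\gamma\in\Gamma_1}\gamma\ot\phi$ with $0\neq\phi\in\bar\pi^\cT$. Up to a unit, $\Theta_{\nu,\varsigma}(\bar v)$ is the sum of $\nu^{-1}(a)\phi(a\varsigma)$ over $a\in\Pic(\Z+c\cO_K)$. Let $J$ be the torsion subgroup of $\varprojlim_c\Pic(\Z+c\cO_K)$. By Fourier inversion, it suffices to find $b\in\wh K^\times B_{q_0}^\times$ with $\sum_{\tau\in J}\phi(\tau b)\neq0$.

Let $J'\subset J$ consist of the elements represented by ideles which are trivial at $q_0$. It is an $\F_2$-vector space with a basis given by uniformizers $\uf_q$ of $K_q$ for $q\mid D_K$. Our sum equals $\sum_{\tau\in J/J'}\phi'(\tau b)$, where $\phi'=\prod_{q\mid D_K}(1+\uf_q)\phi$. A $\GL_2(\Z_q)$-invariant function killed by $1+\uf_q$ is fixed by $\SL_2(\Q_q)$. So $\phi'\neq0$ by $(*)$, and hence $\phi'$ is not constant.

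The function $\phi'$ is invariant under an open compact subgroup $U$ with reduced norm $\wh\Z^\times$. By \cite[Theorem 2.9, Corollary 2.10]{CV}, the map $b\mapsto(\tau b)_{\tau\in J/J'}$ sends $\wh K^\times B_{q_0}^\times$ onto $(B^\times\backslash\wh B^\times/U)^{J/J'}$. So the sum is a non-constant function of $b$.
\end{proof}

\section{Construction of the Euler system}\label{S:ES}
\subsection{Level raising}
Fix an auxiliary datum and a sequence $\ell_1,\ell_2,\dots$ of distinct $n$-admissible primes. Put $\cO_n=\cO/\uf^n$ and $T_{f,n}=T_f/\uf^n$. Let $B_i\supset K$ be the quaternion algebra of discriminant $\Delta_i=N^-\ell_1\cdots\ell_i$. For small open $U\subset G$, let $X_{i,U}$ be the Shimura set ($i$ even) or curve ($i$ odd) of $B_i^\times/\Q^\times$, with level $U$ at $p$ and Eichler level $N^+$ elsewhere. Let $\mathbb T$ be the $\cO$-algebra generated by the $T_q$ with $q\nmid pN\Delta_i$. It acts on $\cO_n$ and $T_{f,n}$ by $T_q\mapsto\operatorname{tr}(\Frob_q\mid T_f)$. Let $\fm$ be the corresponding maximal ideal. Define smooth $G$-modules
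\[\cS_i=\begin{cases}\varinjlim_U\Hom_{\mathbb T}(\cO[X_{i,U}],\cO_n)&\text{for $i$ even},\\
\varinjlim_U\Hom_{\mathbb T[G_\Q]}(H_1(X_{i,U},\cO),T_{f,n})&\text{for $i$ odd}.\end{cases}\]
Homology is \'etale homology over $\bar\Q$, so $H_1$ is the Tate module of the Jacobian. Reduction modulo $\uf^n$ gives a map $\pi_f\to\cS_0$.

Fix a prime $q_1\nmid pN$ with $\rb(\Frob_{q_1})=-1$, so that $q_1\equiv1\pmod p$. Let $\mathbf t$ be the multiple of $T_{q_1}-q_1-1$ which acts on $f$ by $1$. It annihilates $H_0$ and $H_2$ of our curves. For odd $i$, $\psi\in\cS_i$ and a point $x\in X_{i,U}(L)$, let $\psi(x)\in H^1(L,T_{f,n})$ be the image under $\psi$ of the Kummer class of $\mathbf tx$.

We recall the reduction of these curves at $\ell=\ell_i$; see \cite[\S\S5, 8, 9]{BD}, \cite[\S\S3, 5]{CH15} and \cite[\S1]{Nek12}. We write $[z,b]$ for CM points, where $z$ is fixed by $K^\times$ and $b$ is trivial at the primes dividing $\Delta_i$. The algebras can be identified away from $\Delta_i$, compatibly with $K$, so that the following hold equivariantly for $G$ and the Hecke operators.
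\begin{itemize}
\item For odd $i$, the curve $X_{i,U}$ has split totally degenerate reduction over $K_\ell$. Its dual graph is the bipartite $T_\ell$-graph on $X_{i-1,U}\times\Z/2$, and $[z,b]$ specializes to the vertex $(b,0)$.
\item For even $i$, the curve $X_{i-1,U}$ has good reduction at $\ell$. Its supersingular points are defined over $\F_{\ell^2}$ and form the set $X_{i,U}$, and $[z,b]$ reduces to $b$.
\end{itemize}

\begin{prop}\label{P:raise}
There are $G$-equivariant maps $\cS_{i-1}\to\cS_i$, compatible with reduction modulo $\uf$, with the following properties.
\begin{enumerate}
\item If $i$ is odd and $\phi\mapsto\psi$, then $\loc_{\ell_i}\psi([z,b])=\phi(b)w_i$.
\item If $i$ is even and $\psi\mapsto\phi$, then $\loc_{\ell_i}\psi([z,b])=\phi(b)u_i$.
\item If $n=1$ and \textup{(W)} holds, the maps are injective.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\epsilon$ be the sign of $\ell=\ell_i$. Since $T_\ell\phi=\epsilon(\ell+1)\phi$, the function $(b,j)\mapsto\epsilon^j\phi(b)$ on the dual graph is harmonic. By Raynaud's description of the component group $\Phi$ of the Jacobian, it defines a $\mathbb T$-linear map $\phi':\Phi\ot\cO\to\cO_n$. The map $\phi'$ is characterized by its values on specializations of unramified divisors, so it is functorial in $U$ and $G$-equivariant.

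Let $Y$ be the cocharacter group of the toric reduction, tensored with $\cO$. It surjects onto $\Phi\ot\cO$. By \cite{Car}, we have $H_1(X_{i,U},\cO)_\fm=\rho_\fm\ot M$, where $\rho_\fm$ is the rank two representation over the localized Hecke algebra and $M$ has trivial Galois action. As $\ell^2\not\equiv1$, the submodule $Y_\fm(1)$ is the summand on which a Frobenius of $K_\ell$ acts by $\ell^2$. Restriction to this summand is therefore a bijection
\[\Hom_{\mathbb T[G_\Q]}(H_1(X_{i,U},\cO),T_{f,n})\simeq\Hom_{\mathbb T}(Y,\cO_n),\]
both sides being $\Hom_{\mathbb T}(M,\cO_n)$. Let $\psi$ correspond to $\phi'$. Under the $\ell$-adic uniformization, both the Kummer map and the map to $\Phi$ are induced by the valuation $Y\ot K_\ell^\times\to Y$. This gives (1).

(2) For a supersingular point $x$, define $\phi(x)$ by $\psi(x)=\phi(x)u_i$ in $H^1(\F_{\ell^2},T_{f,n})$.

(3) For odd $i$, if $\phi'=0$ then $\phi$ is killed by $\mathbf t$, so $\phi=0$. Let $i$ be even. By (W), $p\geq7$ and $p$ divides the order of the image of $\rb$. Under these conditions Ihara's lemma holds at $\fm$ for every level at $p$ \cite{MS}. By Ihara's theorem on the supersingular points, as in \cite[Proposition 9.2]{BD}, the supersingular divisors then generate $H^1(\F_{\ell^2},H_1(X_{i-1,U},\F)_\fm)$. A non-zero $\psi$ maps this group onto $\F u_i$.
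\end{proof}

\subsection{The reciprocity laws}
Let $\phi_i\in\cS_i$ be the image of $\phi\in\pi_f$. For even $i$, define $\lambda_i\in\cD/\uf^n$ by \eqref{E:theta} with $\phi_i$ on the right. Thus $\lambda_0=\Theta_{\nu,\varsigma}$. For odd $i$, put
\[\kappa_i(1\ot\phi)=\operatorname{cor}_{H_\infty/K_\infty}\phi_i([z,\varsigma])\in H^1(K_\infty,T_{f,n}\ot\nu^{-1})=H^1(K,T_{\cC/\uf^n}).\]
By Shimura's reciprocity law this is $\cT$-equivariant in $\phi$. So $\kappa_i$ extends to a $\Gamma$-equivariant map on $\cP$. If $v\in\cP$ is a $\chi$-eigenvector, we regard $\kappa_i(v)$ as a class in $H^1(K,T_\chi/\uf^n)$. Likewise $\kappa_i(\bar v)\in H^1(K,\bar T)$ for $\bar v\in\bar\cP^\Gamma$.

\begin{prop}\label{P:rec}
Let $i$ be odd. The classes $\kappa_i(v)$ satisfy $\cF$ outside $p\ell_1\cdots\ell_i$, and they are multiples of $w_j$ at $\ell_j$ for $j\leq i$. Moreover,
\[\loc_{\ell_i}\kappa_i=\lambda_{i-1}w_i,\qquad\loc_{\ell_{i+1}}\kappa_i=\lambda_{i+1}u_{i+1}.\]
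\end{prop}
\begin{proof}
The formulas follow from Proposition \ref{P:raise} and Shimura's reciprocity law. At primes of good reduction Kummer classes are unramified. At a prime $q\mid\Delta_i$ where $\rb$ is unramified, they come from the toric part $Y(1)$, which $\phi_i$ maps into $\cO_n(1)$ because $q^2\not\equiv1$.

It remains to treat $q\mid N$ with $\rb$ ramified at $q$. Let $I$ be an inertia group and $d=\dim\rb_I$. The module $(\rho_\fm)_I$ over the reduced Hecke algebra has $d$ generators. By (H2) it has rank $d$ at every minimal prime, so it is free. Hence $H^1(I,H_1(X_{i,U},\cO)_\fm)$ is torsion-free. Local Kummer classes at $q$ are torsion, so they are unramified.
\end{proof}

\subsection{The local condition at $p$}
\begin{prop}\label{P:atp}
Fix an odd $i$, a critical $\chi$ and a $\chi$-eigenvector $v\in\cP$. For each $n$ choose any sequence of $n$-admissible primes. Then the limit of $\loc_p\kappa_i(v)$ lies in $L_\chi$.
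\end{prop}
\begin{proof}
As $L_\chi$ is saturated, we may rescale $v$. So let $v=\sum_{\gamma\in\Gamma_1}\chi(\gamma)^{-1}\gamma\ot\phi$, where $\cT_1$ acts on $\phi\in\pi$ by $\chi$. Choose a principal congruence subgroup $U$ acting algebraically on $W=\cO[U]\phi$. Let $H\subset H_\infty$ be the fixed field of $U\cap\cT$. These choices do not depend on $n$.

Let $\cW$ be the local system on $X_{i,U}$ attached to $W$. The vector $\phi$ defines an element of its stalk at $[z,\varsigma]$ on which $G_H$ acts by $\chi$. The cycle $\mathbf t([z,\varsigma]\ot\phi)$ is homologically trivial. Homology relative to its support gives an extension of $G_H$-modules
\[0\to H_1(X_{i,U},\cW)_\fm\to\mathcal E\to\cO(\chi)\to0.\]
Since $H_0$ and $H_2$ vanish at $\fm$, the module $\mathcal E$ is torsion-free. For the same reason, if $U'\subset U$ is normal and acts trivially on $W/\uf^n$, then
\[H_1(X_{i,U},\cW)_\fm/\uf^n=H_1(X_{i,U'},\cO_n)_\fm\ot_{\cO[U]}W.\]
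The $U$-equivariant map $W\to\cS_i$ thus gives a map $H_1(X_{i,U},\cW)_\fm\to T_{f,n}$. The push-out of $\mathcal E$ is a class $c_n\in H^1(H,T_\chi/\uf^n)$. By functoriality of relative homology it restricts to $\phi_i([z,\varsigma])$ over $H_\infty$. Hence $\operatorname{cor}_{H/K}c_n=[\cT_1:U\cap\cT]\,\kappa_i(v)$.

The representation $\mathcal E\ot E$ is a subquotient of the cohomology of an open Kuga--Sato variety, so it is de Rham at $p$. Its constituents are $\chi$ and representations of newforms of weight $k$ with $U$-fixed vectors. These have finitely many inertial types at $p$. A de Rham extension of semistable representations is semistable. So $\mathcal E\ot E$ is semistable over a finite extension $F/\Qp$ independent of $n$, with Hodge--Tate weights in $[-k,k]$.

Fix a place of $H$ above $p$, and let $\mathcal E_\infty$ be the extension of $\cO(\chi)$ by $T_f$ given by the limit of the localizations of the $c_n$. Every $\mathcal E_\infty/\uf^m$ is a quotient of $\mathcal E\oplus T_f$ for some $n$. Liu's theorem \cite{Liu} states that a lattice is semistable if its reductions modulo all powers of $p$ are quotients of lattices in semistable representations with Hodge--Tate weights in a fixed interval. So $\mathcal E_\infty$ is semistable over $F$. After corestriction, our limit lies in $H^1_g(K_p,V_\chi)$. This equals $H^1_f(K_p,V_\chi)$ by purity.
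\end{proof}

\section{The Euler system argument}\label{S:arg}
We keep the auxiliary datum, and write $\Theta$ for $\Theta_{\nu,\varsigma}$.

\subsection{Choice of the primes}
\begin{lm}\label{L:vanish}
If $\chi$ is critical and $\Sel(K,A_\chi)$ is infinite, then $\Theta(\chi)=0$.
\end{lm}
\begin{proof}
For some $\epsilon$, the $\epsilon$-part of the Tate module of $\Sel(K,A_\chi)$ contains a class $c$ not divisible by $\uf$. Choose an $n$-admissible $\ell_1$ with $e(\loc_{\ell_1}c)\geq n-C$. Let $v\in\cP$ be a non-zero $\chi$-eigenvector. By global reciprocity,
\[\Theta(v)(1)\,\langle w_1,\loc_{\ell_1}c\rangle\equiv-\langle\loc_p\kappa_1(v),\loc_pc\rangle\pmod{\uf^n}.\]
The limit of the right side is zero by Proposition \ref{P:atp}.
\end{proof}

Given $Q=(\ell_1,\dots,\ell_r)$, let $\cF_i$ be the local condition which is spanned by $w_j$ at $\ell_j$ for $j\leq i$, and equals $\cF$ at the other primes different from $p$. Let $Z^i\subset H^1(K,\bar T)$ consist of the classes satisfying $\cF_i$, and put $Z_i=Z^i\cap\ker\loc_p$. Let $S_i(\chi)\subset H^1(K,T_\chi/\uf^n)$ be defined by $\cF_i$ and by $L_\chi/\uf^n$ at $p$. Thus $S_0(\chi)=\Sel(K,A_\chi)[\uf^n]$.

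\begin{lm}\label{L:path}
Put $d=\dim Z_0$ and $r=4d+1$. Fix $\Xi$ and $\bar v\in\bar\cP^\Gamma$. For each $n$ there is a sequence $Q_n$ of $r$ distinct $n$-admissible primes such that:
\begin{enumerate}
\item $Z_r=0$;
\item if $\chi\in\Xi$ and $\Sel(K,A_\chi)$ is finite, then the length of $S_i(\chi)$ for even $i$ is bounded independently of $n$;
\item if $\Theta(\bar v)\neq0$, then $\loc_p\kappa_r(\bar v)\neq0$.
\end{enumerate}
\end{lm}
\begin{proof}
We choose the primes one at a time by Lemma \ref{L:Ceb}. The first $2d$ have sign $+1$ and the others have sign $-1$. In particular $\ell_i$ and $\ell_{i+1}$ have the same sign for odd $i$.

Suppose that $\ell=\ell_{i+1}$ is to have sign $\epsilon$. The image of $(Z^i)^\epsilon$ in the corresponding part of $H^1(K_p,\bar T)$ is Lagrangian, so $(Z^i)^\epsilon\neq0$. Choose $c'\neq0$ in this space, lying in $Z_i^\epsilon$ if possible, and require $\loc_\ell c'\neq0$. Pairing with $c'$ shows that $Z_{i+1}$ is locally trivial at $\ell$. So $Z_{i+1}=Z_i\cap\ker\loc_\ell$, and (1) follows.

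Now let $i<r$ be odd. If $\lambda_{i-1}(\bar v)\neq0$, then the $\epsilon$-component $c''$ of $\kappa_i(\bar v)$ is non-zero. Requiring $\loc_\ell c''\neq0$ gives $\lambda_{i+1}(\bar v)\neq0$. By induction $\kappa_r(\bar v)\neq0$, and (3) follows from (1).

For (2), suppose that $\length S_{i-1}(\chi)\leq b$. Relax the condition at $\ell_i$. By duality, the image of the resulting group in $\cO_nu_i\oplus\cO_nw_i$ is isotropic of length $n$. It meets $\cO_nu_i$ in length at most $b$, so it contains some $xu_i+yw_i$ with $\ord_\uf y\leq b$. Isotropy gives $\uf^bx=0$. Hence $S_i(\chi)^\epsilon$ contains a class $c_\chi$ with $e(c_\chi)\geq n-2b$, and $\length S_i(\chi)\leq n+b$.

Require $e(\loc_\ell c_\chi)\geq n-2b-C$. The kernel of $\loc_\ell$ on $S_i(\chi)$ then has length at most $3b+C$. By reciprocity $\loc_\ell S_{i+1}(\chi)$ has length at most $2b+C$. So $\length S_{i+1}(\chi)\leq5b+2C$.
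\end{proof}

\subsection{The Pfaffian formula}
Proposition \ref{P:W} applies to each $Q_n$. In the limit we obtain a Lagrangian summand $\bW\subset\bH$ and elements $\lambda_i\in\cD$, $\kappa_i\in\cD\ot_\Lam\bW$. They satisfy the relations of Proposition \ref{P:rec} at $\ell_1,\dots,\ell_r$, and $\lambda_0=\Theta$.

\begin{thm}\label{T:Pf}
Suppose that the auxiliary datum is trivial or that $\Theta\neq0$. Then $\loc_p\kappa_r=\ba\ot s$ with $\ba\in\cD^2$ and $s\in\Lam^2$ unimodular. There is a linear form $\Pf:\Lam^2\to\Lam$ such that:
\begin{enumerate}
\item $\ba(\chi)\in l_\chi\ot E$ for all critical $\chi$;
\item $\Theta(\chi)=\Pf(\ba(\chi))$ for all $\chi\in\Xi$;
\item $\Fitt_R\cX(l)=\Pf(l)^2$, if $R$ is $\Lam$ or $R_\Xi$ and $l\subset R^2$ is a submodule with $x\wedge x'=0$ for all $x,x'\in l$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $Z_r=0$, the reduction of $\bW$ meets $\langle w_1,\dots,w_r\rangle$ trivially. So $\bW\cap(\bH_p\oplus\langle w_1,\dots,w_r\rangle)$ projects isomorphically onto a Lagrangian summand $\bW_p$ of $\bH_p$.

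There is a critical $\chi$ for which $\Sel(K,A_\chi)$ has even corank. If $\Theta\neq0$, this follows from Lemma \ref{L:vanish}. For the trivial datum take $\chi=1$. The sign of $L(f/K,s)$ is $+1$ by (ST), and the parity conjecture holds for newforms of trivial character with irreducible residual representation \cite[Theorem B]{Nek13}. At this $\chi$, the intersection of $\bW$ with $L_\chi\oplus\langle u_1,\dots,u_r\rangle$ has even rank. As $r$ is odd, its intersection with $L_\chi\oplus\langle w_1,\dots,w_r\rangle$ has odd rank. So $\bW_p$ and $L_\chi$ lie in different families, that is, $\bW_p=\Lam^2\ot s$. This gives $\ba$, and (1) follows from Proposition \ref{P:atp}.

Choose $s'$ with $s\wedge s'=1$, and put
\[Y=\langle u_1,\dots,u_r\rangle\oplus(\Lam^2\ot s),\qquad Y'=\langle w_1,\dots,w_r\rangle\oplus(\Lam^2\ot s').\]
These are dual Lagrangians, and $\bW$ is a complement of $Y'$. So $\bW$ is the graph of a map $\mathsf m:Y\to Y'$, and $\omega(y,y')=\langle y,\mathsf my'\rangle$ is alternating. Write $[y_1,\dots,y_{2j}]$ for the Pfaffian of the matrix $(\omega(y_a,y_b))$. It is multilinear and alternating in the $y_a$. For even $i$ and $x\in\Lam^2$, put
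\[\Pf_i(x)=[u_{i+1},\dots,u_r,x\ot s],\qquad\Pf=\Pf_0 .\]

We prove (2). Specialize at $\chi\in\Xi$, and let $x$ generate $l_\chi$. Then $\Pf_i(x)\neq0$ if and only if $\bW$ meets $L_\chi\oplus\langle w_1,\dots,w_i,u_{i+1},\dots,u_r\rangle$ trivially. If $\Sel(K,A_\chi)$ is infinite, then $\Pf_0(x)=0$, and Lemma \ref{L:vanish} gives (2). Otherwise all $\Pf_i(x)$ are non-zero by Lemma \ref{L:path}(2).

Let $i<r$ be odd, and write $\kappa_i(v_\chi)=y+\mathsf my$. By Propositions \ref{P:rec} and \ref{P:atp}, $y$ lies in the span of $u_{i+1},\dots,u_r,x\ot s$, and it is $\omega$-orthogonal to this span. Its $u_{i+1}$-coordinate is $\lambda_{i+1}(\chi)$, and $\omega(u_i,y)=\lambda_{i-1}(\chi)$. Therefore
\[\lambda_{i+1}(\chi)\Pf_{i-1}(x)=[u_i,y,u_{i+2},\dots,u_r,x\ot s]=\lambda_{i-1}(\chi)\Pf_{i+1}(x).\]
So $\lambda_j(\chi)/\Pf_j(x)$ is the same for all even $j$. For $i=r$ we have $y=\ba(\chi)\ot s$, whence $\lambda_{r-1}(\chi)=\Pf_{r-1}(\ba(\chi))$. This proves (2).

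We prove (3). By \eqref{E:pres}, $\cX(l)$ has the same Fitting ideal as the quotient of $Y'\ot R$ by the elements $\mathsf mu_j$, $\mathsf m(x\ot s)$ and $x\ot s'$ with $x\in l$. The ring $R$ is reduced, and $l$ has rank at most one at each minimal prime. So the only maximal minors which can be non-zero are
\[\det(\mathsf mu_1,\dots,\mathsf mu_r,\mathsf m(x\ot s),x'\ot s')\qquad(x,x'\in l).\]
For $x=x'$ this is, up to a fixed sign, the determinant of $\omega$ on $u_1,\dots,u_r,x\ot s$, which is $\Pf(x)^2$. At each minimal prime $x$ and $x'$ are proportional. So in general the minor is $\pm\Pf(x)\Pf(x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Take the trivial datum, and identify $\cC[I_\Xi]$ with $R_\Xi$. By Theorem \ref{T:Pf}(1), $\ba$ induces a map
\begin{equation}\label{E:a}\ba:\cP[I_\Xi]\to l_\Xi .\end{equation}
By (2), $\ft_\Xi(f)$ is the image of $\Pf\circ\ba$. By (3) and \eqref{E:BK}, the Fitting ideal is $\Pf(l_\Xi)^2$.
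\end{proof}

\section{Primitivity of the Euler system}\label{S:prim}
We now assume (W), taking $f_0=f$ if $k=k_0$. Our task is to show that \eqref{E:a} is surjective. The auxiliary datum is trivial unless we say otherwise.

\subsection{Forms of small weight}
Let $\ell_1,\dots,\ell_i$ be $1$-admissible, with $i$ even. Let $g$ be a newform of weight $k_0$ and level $N\ell_1\cdots\ell_i$ with residual representation $\rb$. Let $\mathbf g$ be its transfer to $B_i$, normalized to be integral and non-zero modulo $\uf$. Let $\phi_g$ be its image under a primitive $\cO_{K_p}^\times$-invariant linear form. The following theorem assembles known results, as in \cite{Zh} for weight two and in \cite{Wa,DR} for higher weight.

\begin{thm}\label{T:known}\
\begin{enumerate}
\item Every mod $\uf$ form on $B_i$ of weight $k_0$ and level $N^+$ with the Hecke eigenvalues of $\rb$ is a multiple of the reduction of $\mathbf g$.
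\item If $\Sel(K,A_g)=0$, then $\sum_{a\in\Pic\cO_K}\phi_g(a)$ is a unit.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from \cite[Proposition 6.8]{CH18}, which states that the localized Hecke module is cyclic, and from the self-duality of this module.

For (2), let $g'$ be $g$ or its twist by the character of $K$. Then $\Sel(\Q,A_{g'})=0$. The cyclotomic main conjecture now implies that $L(g',k_0/2)\neq0$, and that the valuation of its algebraic part is the sum of the Tamagawa exponents of $g'$. This is proved in \cite{SU} and \cite[Theorem B]{Sk} in case (a) of (W3), and in \cite{FW} in case (b). The prime $q$ of (W3) serves for both forms.

The product of the two periods is Hida's canonical period $\Omega_g$ up to a unit. By (H2), the Tamagawa exponents vanish outside $\Delta_i$. So $L(g/K,k_0/2)/\Omega_g$ has valuation $\sum_{q\mid\Delta_i}t_g(q)$, where $t_g(q)$ is the Tamagawa exponent over $K_q$. By (1) and \cite[Theorem 1.1]{KO}, this is also the valuation of $\Omega_{g,\Delta_i}/\Omega_g$, where $\Omega_{g,\Delta_i}$ is the Gross period. Finally, the square of the sum in (2) is $L(g/K,k_0/2)/\Omega_{g,\Delta_i}$ up to a unit, by the explicit Waldspurger formula \cite{CH18,Chi}.
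\end{proof}

Put $v_0=\sum_{\gamma\in\Gamma_1}\gamma\ot\phi_{f_0}\in\cP_{f_0}^\Gamma$, with reduction $\bar v_0$. For a newform $g$ with residual representation $\rb$, put $\bar L_g=H^1_f(K_p,T_g)/\uf\subset H^1(K_p,\rb)$.

\begin{prop}\label{P:base}
Let $f_0\in\mathfrak F$, and let the $Q_n$ satisfy Lemma \ref{L:path}\textup{(1)}. Then the limit of $\loc_p\kappa_r(\bar v_0)$ is a non-zero element of $\bar L_{f_0}$.
\end{prop}
\begin{proof}
It lies in $\bar L_{f_0}$ by Proposition \ref{P:atp}. By the first part of the proof of Theorem \ref{T:Pf}, applied to $f_0$, the reduction of $\bW_p$ meets $\bar L_{f_0}$ in a line. So for all $n$ in a set of the ultrafilter, the Selmer group of $\rb$ defined by $\cF_r$ and $\bar L_{f_0}$ is a line. Fix such an $n$, and choose a $1$-admissible $\ell_{r+1}$ at which this line is locally non-trivial. By reciprocity, the Selmer group defined by $\cF_{r+1}$ and $\bar L_{f_0}$ vanishes.

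By Proposition \ref{P:raise}(3), the reduction of the transfer of $f_0$ maps to a non-zero mod $\uf$ eigenform of weight $k_0$ on $B_{r+1}$. Its eigenvalues lift to a form $g$, which is new of level $N\ell_1\cdots\ell_{r+1}$ by (H2). By Theorem \ref{T:known}(1), our eigenform is a non-zero multiple of the reduction of $\mathbf g$. Fontaine--Laffaille theory gives $\bar L_g=\bar L_{f_0}$. With Lemma \ref{L:local} for $g$, this shows that $\Sel(K,A_g)[\uf]=0$.

Theorem \ref{T:known}(2) now gives $\lambda_{r+1}(\bar v_0)\neq0$. So $\kappa_r(\bar v_0)\neq0$. As $Z_r=0$, this class is non-zero at $p$.
\end{proof}

\subsection{The reduction of $\pi_g$}
Let $g$ be a newform of level $N$ and any weight, with residual representation $\rb$. We use the following facts about representations of $\GL_2(\Qp)$.

If $g$ is ordinary, the universal unitary completion of $\pi_g\ot E$ is a continuous principal series \cite{BE}. Its reduction is induced from the inverse of a constituent of $\rb_p$, and is irreducible by (H3). So this reduction is $\bar\pi_g$.

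If $g$ is non-ordinary, the universal unitary completion is the admissible irreducible Banach representation attached to $V_g|_{G_{\Qp}}$ \cite{BB,Pas}. So it is the closure of $\pi_g\ot E$ in $C(X,E)$. The semisimplification of $\bar\pi_g$ depends only on $\rb_p$ \cite{Ber10}. It is irreducible and supersingular if $\rb_p$ is irreducible. Otherwise it is the sum of two distinct irreducible principal series, and $\Ext^1_G$ between them is one-dimensional in either order \cite[\S VII]{Col2}.

\begin{lm}\label{L:pibar}
Suppose that $\rb_p$ is indecomposable. Then $\bar\pi_g$ has socle $\bar\pi_{f_0}$, as a space of functions on $X$. The space $\bar\pi_g$ is the same for all non-ordinary $g$.
\end{lm}
\begin{proof}
Let $\sigma_0=\Sym^{k_0-2}\F^2\ot\det^{1-k_0/2}$. Let $\Pi$ be the sum of all the $\bar\pi_g$, and let $\Pi'\subset\Pi$ be irreducible. We claim that $\Pi'$ contains $\sigma_0$. If $\rb_p$ is irreducible, this holds because $\Pi'\simeq\bar\pi_{f_0}$. Otherwise $\Pi'$ is a principal series. Any irreducible $\PGL_2(\Zp)$-subrepresentation of it is a Serre weight of $\rb$. As $\rb_p$ is non-split, \cite[Theorems 2.5, 2.6]{Ed} show that this weight is $\sigma_0$, or else $k_0=2$ and it is the Steinberg weight. In the latter case the principal series also contains the trivial weight $\sigma_0$.

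By Theorem \ref{T:known}(1), it follows that $\Pi'=\bar\pi_{f_0}$. This finishes the proof if $\rb_p$ is irreducible. Otherwise $\Pi/\bar\pi_{f_0}$ is a sum of copies of the other principal series. There is only one copy, since $\Ext^1_G$ is a line.
\end{proof}

\begin{lm}\label{L:rank}
If $g$ is ordinary, then $\dim\bar\cP_g^\Gamma=1$. If $g$ is non-ordinary and $p$ is inert, then $\cD_g$ is free of rank two.
\end{lm}
\begin{proof}
For each of the principal series above, $\cO[\Gamma]\ot_{\cO[\cT]}(-)$ gives $C(\Gamma,\F)$. For inert $p$ this is because $\cT$ acts simply transitively on $\mathbf P^1(\Qp)$. For split $p$ the two fixed points contribute nothing. Indeed, the inducing character is non-trivial and of order prime to $p$, so it is non-trivial on $\ker(\cT\to\Gamma)$.

Let $p$ be inert and $\bar\pi_g$ supersingular. By Morra \cite{Mor}, each eigenspace of the torsion subgroup of $\cT$ on $\bar\pi_g$ is a sum of two uniserial $\cT_1$-modules of infinite length. Each of these is isomorphic to $C(\cT_1,\F)$. So for all non-ordinary $g$ we get $\bar\cP_g\simeq C(\Gamma,\F)^2$. Thus $\cD_g/\uf$ is free of rank two over $\Lam/\uf$. As $\cD_g$ has no $\uf$-torsion, the lemma follows.
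\end{proof}

\begin{lm}\label{L:fprime}
Suppose that $\rb_p$ is indecomposable. There is a newform $f'$ of level $N$ with residual representation $\rb$ and $\bar L_{f'}\neq\bar L_{f_0}$, whose weight $k'$ and slope $h'$ satisfy $0<h'<(k'-1)/2$.
\end{lm}
\begin{proof}
By Brauer characters, the multiplicity of $\sigma_0$ in $\Sym^{k'-2}\F^2\ot\det^{1-k'/2}$ tends to infinity with the even integer $k'$. Forms on $B$ depend exactly on the coefficient module, since $p\geq5$. So the number of newforms of level $N$ and weight $k'$ with residual representation $\rb$ tends to infinity. The number of ordinary ones is bounded by Hida theory. Hence there is a non-ordinary one with $k'\not\equiv k_0\pmod4$. Moving in a Coleman family on $B$ \cite{Buz}, we increase $k'$ by a large multiple of $2(p-1)$ and keep the slope. This gives $f'$ with $0<h'<(k'-1)/2$.

The Atkin--Lehner involutions act on $X$ and commute with $G$. Since $\bar\pi_{f_0}\subset\bar\pi_{f'}$, they have the same eigenvalues on $f_0$ and $f'$. So these two forms have opposite root numbers. By \cite[Theorem B]{Nek13}, their Selmer groups over $\Q$ have coranks of different parity. By Flach's pairing \cite{Fl}, the same holds for the dimensions of their $\uf$-torsion. But Lemma \ref{L:local} shows that $\Sel(\Q,A_g)[\uf]$ depends only on $\rb$ and $\bar L_g$. Hence $\bar L_{f'}\neq\bar L_{f_0}$.
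\end{proof}

\subsection{A local construction at split primes}
\begin{prop}\label{P:split}
Let $p$ be split and $f'$ as in Lemma \ref{L:fprime}. Then $\cD_{f'}$ is free of rank two, and it has a basis $\bb=(b_1,b_2)$ which is geometric.
\end{prop}
\begin{proof}
Identify $\cT$ with $\{\diag(t,1)\}=\Qp^\times$, and put $\cM=\Hom_\cO(\pi_{f'},\cO)$. By \cite[\S5]{BB} and \cite[\S III.3]{Col1}, there are a $G_{\Qp}$-stable lattice $T'\subset V_{f'}$ and a $\cT$-equivariant injection with finite cokernel
\[\cM\to\cM'=\varprojlim\nolimits_\psi D^\sharp(T').\]
Here $\Zp^\times$ acts through the $(\varphi,\Gamma)$-module structure, and $p$ acts as $\psi^{-1}$. The reduction of $T'$ is the image of $\bar\pi_{f'}$ under Colmez's functor. If $\rb_p$ is reducible, Lemma \ref{L:pibar} shows that $\bar\pi_{f'}$ is the non-split extension whose socle contains the Serre weight of $\rb_p$. This extension corresponds to $\rb_p$ \cite[\S VII]{Col2}. So in all cases $T'/\uf\simeq\rb_p$. As $\rb_p$ is indecomposable, $T'$ is homothetic to $T_{f'}$, and we take $T'=T_{f'}$.

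For a compact $\cT$-module $M$ put $F(M)=((\Lam\wh\ot M)_{\Zp^\times})^{p=1}$, with $\cT$ acting diagonally. An element of $\cD_{f'}$ is a function $a:\Gamma\to\cM$ with $a(\gamma t)=t^{-1}a(\gamma)$. The map $a\mapsto\sum_{\gamma\in\Gamma_1}\gamma^{-1}\ot a(\gamma)$ identifies $\cD_{f'}$ with $F(\cM)$. On the other hand, Herr's complex in its $\psi$-form identifies $F(\cM')$ with the first cohomology group of the twist of $T_{f'}$ by $\Qp^\times\to\Lam^\times$. This group is $H^1(K_{\bar{\mathfrak p}},\bT)$ for one of the two primes $\mathfrak p,\bar{\mathfrak p}$ above $p$.

The $\cT$-coinvariants of $\cM'$ are $H^2(\Qp,T_{f'})=0$. So the finite module $\cM'/\cM$ has no trivial subquotient, and $F(\cM'/\cM)=0$. Since $F$ is left exact, we obtain an isomorphism
\[\cD_{f'}\simeq H^1(K_{\bar{\mathfrak p}},\bT),\qquad a\mapsto z_a .\]
In particular $\cD_{f'}$ is free of rank two.

Let $\chi$ be critical. By the vanishing of $H^2$, the class $z_a$ lifts to $(\Lam\wh\ot\cM')^{p=1}$. The specialization of this lift at $\chi$ is a class $\tilde z$ in the cyclotomic Iwasawa cohomology of $V_\chi|_{G_{K_{\bar{\mathfrak p}}}}$. Up to a non-zero factor, $a(\chi)$ is the value of $\tilde z$ on the $\chi$-eigenvector of $\Zp^\times$ in $\pi_{f'}\ot E$ which is supported on $\Zp^\times$. By the construction in \cite[\S5]{BB}, the restriction of $\tilde z$ to the functions supported on $\Zp^\times$ is a component of Perrin-Riou's regulator of $\tilde z$. By the explicit reciprocity law \cite{Ber03}, for all but finitely many critical $\chi$ the number $a(\chi)$ is therefore a multiple of the dual exponential of $\chi(z_a)$. In particular it vanishes if $\chi(z_a)\in H^1_f$.

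Local duality identifies the dual of $H^1(K_{\bar{\mathfrak p}},\bT)$ with $H^1(K_{\mathfrak p},\bT)$. So our isomorphism defines a perfect tensor in $\cD_{f'}\ot H^1(K_{\mathfrak p},\bT)$. By the previous paragraph, its value at almost all critical $\chi$ lies in $H^1_f(K_{\mathfrak p},V_\chi)$. Finally, $H^1(K_{\mathfrak p},\bT)$ is a Lagrangian meeting each $L_\chi$ in a line, so it has the form $\Lam^2\ot s$. The tensor is $\bb\ot s$ with $\bb$ as required.
\end{proof}

\subsection{Proof of the main results}
Let $\mathfrak F=\{f,f_0\}$ if $f$ is ordinary. If $f$ is non-ordinary, then $\rb_p$ is indecomposable: for $k=k_0$ it is irreducible. In this case let $\mathfrak F=\{f,f_0,f'\}$. Choose the $Q_n$ by Lemma \ref{L:path} for $f$ and $\Xi$, and let $\ba$ be given by Theorem \ref{T:Pf}.

\begin{thm}\label{T:prim}
The map $\ba:\bar\cP_f^\Gamma\to\F^2$ is injective.
\end{thm}
\begin{proof}
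We have $\bar\pi_{f_0}\subset\bar\pi_f$, so $\bar v_0$ defines an element of $\bar\cP_f^\Gamma$. By Proposition \ref{P:base}, $\ba(\bar v_0)\neq0$. If $f$ is ordinary, we conclude by Lemma \ref{L:rank}.

Let $f$ be non-ordinary. Theorem \ref{T:Pf}, applied to $f'$ with the same $Q_n$ and with $\Xi$ empty, gives a geometric pair $\ba'\in\cD_{f'}^2$. The classes $\kappa_r(\bar v)$ depend only on the primes and on the functions modulo $\uf$, and $\bar\pi_f=\bar\pi_{f'}$. So it suffices to show that $\ba'$ is injective on $\bar\cP_{f'}^\Gamma$. We know that $\cD_{f'}$ is free of rank two and that $\ba'(\bar v_0)\neq0$.

Let $p$ be split, and take $\bb$ from Proposition \ref{P:split}. By Proposition \ref{P:rigid}, $\ba'=c\,\bb$ with $c\in\Frac\Lam$. As $\bb$ is a basis, $c\in\Lam$. As $\ba'(\bar v_0)\neq0$, $c$ is a unit. So $\ba'$ is a basis, as desired.

Let $p$ be inert. For every non-zero $\bar v\in\bar\cP_{f'}^\Gamma$ there is a geometric pair $\bb$ with $\bb(\bar v)\neq0$. Indeed, choose an auxiliary datum by Lemma \ref{L:CV}, and apply Lemma \ref{L:path}(3) and Theorem \ref{T:Pf} to it. The lines $l_\chi$ are unchanged because $\nu$ is trivial at $p$.

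We claim that $a'_1,a'_2$ are linearly independent. One of them belongs to a basis of $\cD_{f'}$. If the claim fails, we may therefore change coordinates in $\Lam^2$ so that $a'_2=0$. By Proposition \ref{P:rigid}, $b_2=0$ for every geometric $\bb$. Take for $\bar v$ the reduction of a generator of $\cP_{f'}^\Gamma$. Theorem \ref{T:Pf}(1) at $\chi=1$ then shows that $\bar L_{f'}=(1,0)\ot\F^2$. So $\bar L_{f'}$ contains the non-zero vector $\loc_p\kappa_r(\bar v_0)$, and so does $\bar L_{f_0}$. Both lie in the family opposite to that of $\bW_p$, and distinct members of a family meet trivially. Hence $\bar L_{f'}=\bar L_{f_0}$, contradicting Lemma \ref{L:fprime}.

Now let $\bar v\neq0$ be arbitrary, and choose a geometric $\bb$ with $\bb(\bar v)\neq0$. By the claim and Proposition \ref{P:rigid}, $\bb=c\,\ba'$ with $c\in\Frac\Lam$. One coordinate of $\ba'$ belongs to a basis, so $c\in\Lam$. Therefore $\ba'(\bar v)\neq0$.
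\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Every non-zero $\Gamma$-submodule of $\bar\cP$ has a non-zero fixed vector. So Theorem \ref{T:prim} shows that $\ba:\bar\cP\to(\cC/\uf)^2$ is injective. As $\cP$ is torsion-free, $\cP[I_\Xi]/\uf$ embeds in $\bar\cP$. Hence \eqref{E:a} is injective modulo $\uf$. Its source and target are free of rank $\#\Xi$ over $\cO$, so it is bijective. Thus $\ft_\Xi(f)=\Pf(l_\Xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Since $\cD_f/\uf=\cD_{f'}/\uf$, the module $\cD_f$ is free of rank two. By Theorem \ref{T:prim}, $\ba$ is a basis. Let $\Xi$ run through an increasing sequence exhausting the critical characters. The pairs $(\ba,\Pf)$ are defined over a fixed $\cO$, because $\Xi$ enters only in the choice of the primes. Take their limit. It again consists of a basis $(a^\sharp,a^\flat)$ and a linear form. It satisfies Theorem \ref{T:Pf}(1) and (2) for all critical $\chi$. It also satisfies (3) for $l=\Lam(x,y)$, since the generators of a principal ideal form a closed set.

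By (2), $\Pf(x,y)=x\theta^\sharp+y\theta^\flat$. Also $\Sel_{(x,y)}^\vee=\cX(\Lam(x,y))$ by Lemma \ref{L:local}. Finally, $(a^\sharp(\chi),a^\flat(\chi))\neq0$ because $\cP$ is separated.
\end{proof}

\begin{proof}[Proof of the corollaries]
For inert $p$, the $\chi$-eigenspace of $\cP$ is generated by $\sum_{\gamma\in\Gamma_1}\chi(\gamma)^{-1}\gamma\ot\phi_\chi$. Up to a unit, its image under $\Theta$ is $\chi$ times the sum in Corollary \ref{C:1}. This proves that corollary.

Let $k=2$, and let $\mathcal V$ be the set of vertices of the tree of $G$. The spherical vector defines a map $\cO[\mathcal V]/(T_p-a_p(f))\to\pi_f$, which is bijective after inverting $p$. By (H3), the source is irreducible modulo $\uf$ \cite{BaL,Br}. So the map is bijective.

The $\cT$-orbits in $\mathcal V$ are indexed by the conductor $p^m$. Thus $\cP$ has generators $x_m$ for $m\geq0$, with $x_m$ fixed by $\Gal(K_\infty/K_m)$. One relation expresses $x_1$ in terms of $x_0$. The others are
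\[\sum_{t\in\cT_m/\cT_{m+1}}tx_{m+1}=a_p(f)x_m-x_{m-1}\qquad(m\geq1).\]
Let $\cP_m$ be generated by $x_0,\dots,x_m$. For $m\geq1$, the module $\cP_{m+1}/\cP_m$ is the quotient of $\cO[\Gamma_{m+1}]$ by the norm element of $\cT_m/\cT_{m+1}$. It has no $\cT_m$-invariants. So $\cP^{\cT_m}=\cP_m$, and this is generated by $x_m$ and $x_{m-1}$.

Up to units, $\Theta$ maps these to $\theta_m$ and $\mathrm N\theta_{m-1}$. The convention for theta elements may differ from ours by the involution $\gamma\mapsto\gamma^{-1}$, but complex conjugation shows that the Fitting ideal is stable under it. This proves Corollary \ref{C:2}.
\end{proof}

\end{document}
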